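# Sharp Bounds for Distortion and Proportional Fairness in Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probabilistic voting rule sees how agents rank $m$ alternatives, but it is judged by the utilities behind the rankings. Ebadian, Kahng, Peters, and Shah proved that the best possible distortion is $\Theta(\sqrt m)$ and the best possible proportional fairness is $\Theta(\log m)$. We determine both up to an additive error that tends to zero.

For balanced, unit-range, and approval utilities, the optimal distortion is
$$\sqrt{2m}-\tfrac{2\sqrt2}{3}(2m)^{1/4}+\tfrac7{18}+O(m^{-1/4}).$$
For the last two classes, we find the exact value for infinitely many $m$. The optimal proportional fairness is $\ln m+\ln\ln m+c^*+o(1)$, where $c^*\in(-0.81,-0.78)$ is the value of an explicit variational problem. The optimal Nash welfare distortion is smaller, namely $\ln m+c^*+e-2+o(1)$, and the optimal approximation to the core is $(1+o(1))\ln m$.

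We also find the asymptotic trade-off between efficiency and fairness. Up to factors of $1+o(1)$, one rule can guarantee both distortion $D$ and proportional fairness $P$ exactly when $\sqrt{2m}/D+(\ln m)/P\le 1$.

## 1 Introduction

We study how much welfare and how much fairness are lost when a lottery over $m$ alternatives is chosen from rankings alone. The loss of welfare is measured by *distortion*, the worst-case ratio between the optimal welfare and the welfare of the lottery. The loss of fairness is measured by *proportional fairness*, which also controls the approximation of the Nash welfare and of the core.

Ebadian, Kahng, Peters, and Shah [6] found the order of growth of all these quantities. Their main theorem gives distortion $2\sqrt m$ for *balanced* utilities, a class containing the unit-sum, unit-range, and approval utilities. Their upper and lower bounds differ by constant factors. This leaves open what the optimal guarantees are, whether the fairness measures differ, and whether one rule can be near-optimal for both welfare and fairness. Table 1 summarizes our bounds.

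| Objective | Lower bound [6] | Upper bound [6] | Optimal value (this paper) |
|---|---|---|---|
| Distortion (balanced, unit-range, approval) | $(\frac12-o(1))\sqrt m$ | $2\sqrt m$ | $\sqrt{2m}-\frac{2\sqrt2}{3}(2m)^{1/4}+\frac7{18}+o(1)$ |
| Proportional fairness | $\frac12\log_2m$ | $2(1+\ln 2m)$ | $\ln m+\ln\ln m+c^*+o(1)$ |
| Nash welfare distortion | $\frac12\log_2m$ | $2(1+\ln 2m)$ | $\ln m+c^*+e-2+o(1)$ |
| Core | $\frac18\log_2m$ | $2(1+\ln 2m)$ | $(1+o(1))\ln m$ |

*Table 1: Theorems 3.1 and 4.1 and Corollary 5.2, compared with earlier bounds.*

For unit-range and approval utilities, we prove an explicit upper bound for every $m\ge11$ and identify all $m$ for which it is exact. For example, with $11$, $35$, and $85$ alternatives the optimal distortion is exactly $3$, $6$, and $10$.

No rule is near-optimal for both goals. Theorem 5.1 shows that tossing a biased coin between an optimally efficient rule and an optimally fair rule traces out the whole asymptotic frontier.

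### 1.1 Related Work

Distortion was introduced by Procaccia and Rosenschein [10]. For unit-sum utilities, Boutilier et al. [1] proved bounds of $\Omega(\sqrt m)$ and $O(\sqrt m\log^*m)$. The gap was closed in [6] using the stable lotteries of Cheng et al. [4]. Exact values for restricted classes of rules and very small $m$ have been computed by Filos-Ratsikas and Miltersen [7] for unit-range utilities and by Ebadian et al. [5] for unit-sum utilities. We know of no published improvement on the earlier bounds in Table 1. Gkatzelis, Latifian, and Shah [8] study a different trade-off, between utilitarian and metric distortion.

Our upper bounds apply the minimax theorem and answer the adversary with a mixture of its own lottery and the uniform one. This response is taken from the fairness proof in [6], and copying the adversary goes back to [4, 9]. Charikar et al. [3] introduced general convex payoff functions into such games. Related lotteries have recently given nearly optimal metric distortion [2, 11]. Our contribution here is to solve the resulting one-agent problems sharply, including the effect of each alternative having positive mass.

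The layered profiles in our lower bounds generalize those of [6, Theorems 3.6 and 4.6]. The second of those, which [6] credits to an anonymous reviewer, halves the layer size at every step.

## 2 Preliminaries

Write $[t]=\{1,\dots,t\}$ and $v_+=\max(v,0)$. Let $\Delta(A)$ be the set of distributions over $A$.

**Voting.** A *profile* $\sigma$ consists of the rankings of $n$ agents over a set $A$ of $m$ alternatives. A *voting rule* maps profiles to distributions $x\in\Delta(A)$. We write $\mathbb E_i$ for the average over agents. The set of alternatives that $i$ ranks at least as high as $a$ is $h_i(a)$, and we call such sets *prefixes*.

**Utilities.** Agent $i$ has a utility function $u_i:A\to\mathbb R_{\ge0}$, not identically zero and extended linearly to distributions. It is *consistent* with $\sigma$ if it is nonincreasing along her ranking. A utility function $u$ is

- *approval* if its values lie in $\{0,1\}$,
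- *unit-range* if $\max_a u(a)=1$,
- *balanced* if $\max_a u(a)\le1\le\sum_a u(a)$.

The corresponding classes satisfy $\mathcal U^{\rm app}\subseteq\mathcal U^{\rm range}\subseteq\mathcal U^{\rm bal}$.

### 2.1 Distortion and Fairness

The *distortion* $\mathrm D(x,\sigma,\mathcal U)$ is the supremum of $\mathbb E_i u_i(a)/\mathbb E_i u_i(x)$ over all $a\in A$ and all consistent utilities in $\mathcal U$.

The fairness measures range over all consistent utilities and all $y\in\Delta(A)$.

- *Proportional fairness* $\mathrm D^{\rm PF}(x,\sigma)$ is the supremum of the arithmetic mean of the ratios $u_i(y)/u_i(x)$.
- *Nash welfare distortion* $\mathrm D^{\rm NW}(x,\sigma)$ is the supremum of their geometric mean.
- A set $S$ of agents *$\alpha$-blocks* $x$ with $y$ if $\frac{|S|}{n}u_i(y)\ge\alpha u_i(x)$ for all $i\in S$, strictly for at least one. The *core approximation* $\mathrm D^{\rm core}(x,\sigma)$ is the infimum of the $\alpha\ge1$ for which this never happens.

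The best guarantee of any rule is $\mathrm D_m(\mathcal U)=\sup_\sigma\inf_x\mathrm D(x,\sigma,\mathcal U)$, where $\sigma$ has $m$ alternatives and any number of agents. We define $\mathrm D^{\rm PF}_m$, $\mathrm D^{\rm NW}_m$, and $\mathrm D^{\rm core}_m$ in the same way.

From [6, Lemma 4.1 and Propositions 2.6 and 2.7] we use
$$\max\{\mathrm D^{\rm NW}(x,\sigma),\mathrm D^{\rm core}(x,\sigma)\}\le \mathrm D^{\rm PF}(x,\sigma)=\max_{a\in A}\mathbb E_i\frac1{x(h_i(a))}.\tag{1}$$

### 2.2 The Minimax Theorem

We use the minimax theorem in the following form.

**Theorem 2.1.** *Let $X\subseteq\Delta(A)$ be compact and convex, and let $R(x,a)$ be continuous and convex in $x\in X$. Suppose that for every $p\in\Delta(A)$ some $x\in X$ has $\sum_a p(a)R(x,a)\le v$. Then some $x\in X$ has $R(x,a)\le v$ for all $a$.*

### 2.3 Layered Profiles

We describe a profile by a random ranking with rational probabilities, which finitely many agents realize exactly. Alternatives that the description does not place are ranked last, in any order.

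*Layers* are disjoint sets $A_1,\dots,A_k\subseteq A$ of sizes $s_1\ge\dots\ge s_k\ge1$. Each agent independently draws a uniform $b_j\in A_j$ for every $j$, and ranks $b_1\succ\dots\succ b_k$ consecutively. Put $s_{k+1}=0$ and $d_j=s_j-s_{j+1}$. Given $x$, let
$$W_j=\mathbb E_i\,x(\{b_1,\dots,b_j\})=\sum_{l\le j}\frac{x(A_l)}{s_l}.$$
Summation by parts gives
$$x(A_1\cup\dots\cup A_k)=\sum_{j=1}^k d_jW_j.\tag{2}$$

## 3 Distortion

For a real number $\kappa\ge1$, let $\delta_j=(\kappa-j)_+$ for $j=1,2,\dots$, and let $F=\sum_j\delta_j$. Given $m$, choose $\kappa$ so that
$$m=\tfrac12F^2+\sum_j\left(\tfrac12\delta_j^2+j\delta_j\right).\tag{3}$$
The right side increases continuously and strictly from $0$ to $\infty$, so this defines $\kappa$ and $F=F(m)$. If $\kappa$ is an integer $k$, then
$$m=\frac{k(k^2-1)(3k+2)}{24},\qquad F(m)=\binom k2.$$
In particular, $m\ge11$ means $\kappa\ge3$.

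**Theorem 3.1.** *Let $\mathcal U$ be $\mathcal U^{\rm app}$, $\mathcal U^{\rm range}$, or $\mathcal U^{\rm bal}$. Then*
$$\mathrm D_m(\mathcal U)=F(m)+O(m^{-1/4})=\sqrt{2m}-\tfrac{2\sqrt2}{3}(2m)^{1/4}+\tfrac7{18}+O(m^{-1/4}).$$
*For approval and unit-range utilities and every $m\ge11$, we have $\mathrm D_m(\mathcal U)\le F(m)$, with equality if and only if $\kappa$ is an integer.*

We first check the expansion of $F$. Since $F=\kappa(\kappa-1)/2+O(1)$, we have $\kappa=\sqrt{2F}+\frac12+O(F^{-1/2})$. Differentiating (3) gives $dm/dF=F+\kappa$. Hence
$$m=\tfrac12F^2+\tfrac{2\sqrt2}3F^{3/2}+\tfrac12F+O(F^{1/2}).$$
Substituting $F=r^2+c_1r+c_0$ with $r=(2m)^{1/4}$ and comparing coefficients gives $c_1=-\frac{2\sqrt2}3$ and $c_0=\frac7{18}$, with an error of $O(1/r)$.

The rest of the theorem follows from Propositions 3.4–3.7. Note that $F=\Theta(\kappa^2)$ and $m=\Theta(\kappa^4)$. Throughout, we set
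$$Q=F+\kappa,\qquad Z_0=\tfrac12F^2+\tfrac12\sum_j\delta_j^2=m-\sum_jj\delta_j.$$
Then $Z_0+m=F^2+\sum_j\delta_j(\delta_j+j)=QF$.

### 3.1 Upper Bounds

We begin by reducing to a single agent. Write $\bar z_j=z_1+\dots+z_j$.

**Lemma 3.2.** *Let $\mathcal U$ be one of the three classes and let $Z>0$. For $z\in\mathbb R^m_{\ge0}$, define*
$$\gamma_j=\max\Big\{Qu_j-\sum_l u_l(z_l+1)\ :\ u\in\mathcal U,\ u_1\ge\dots\ge u_m\Big\}.$$
*If $\sum_jz_j\gamma_j\le0$ whenever $\bar z_m=Z$, then $\mathrm D_m(\mathcal U)\le(Z+m)/Q$.*

*Proof.* Fix a profile and let
$$R(x,a)=\mathbb E_i\max_{u_i}\,[Qu_i(a)-(Z+m)u_i(x)],$$
where $u_i\in\mathcal U$ is consistent with the ranking of $i$. This is continuous and convex in $x$. Given $p\in\Delta(A)$, put $z=Zp$ and $x(a)=(z(a)+1)/(Z+m)$. Applying the hypothesis along each agent's ranking gives $\sum_ap(a)R(x,a)\le0$. By Theorem 2.1, some $x$ has $R(x,a)\le0$ for all $a$, which is the claimed bound. ∎

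**Lemma 3.3.** *Let $J\ge0$, let $z_1,\dots,z_J\ge0$, and put $S=\bar z_J$. Then*
$$\sum_{j\le J}z_j(Q-\bar z_j-j)\le Z_0-\tfrac12(S-F)^2-\sum_{j\le J}(j-\kappa)_+z_j.$$
*The left side equals $Z_0$ only if every $j<\kappa$ satisfies $j\le J$ and $z_j=\delta_j$.*

*Proof.* Since $\sum_jz_j\bar z_j=\frac12S^2+\frac12\sum_jz_j^2$, the left side equals
$$\tfrac12F^2-\tfrac12(S-F)^2+\sum_{j\le J}\left[\tfrac12\delta_j^2-\tfrac12(z_j-\delta_j)^2-(j-\kappa)_+z_j\right].$$
Both claims follow. ∎

**Proposition 3.4.** *For $m\ge11$, we have $\mathrm D_m(\mathcal U^{\rm range})\le F(m)$.*

*Proof.* As $\kappa\ge3$, we have $F\ge2\kappa-3\ge\kappa$, and so $Z_0\ge\frac12F^2+\frac52>2F\ge Q$.

Apply Lemma 3.2 with $Z=Z_0$. A nonincreasing unit-range vector has $u_1=1$. Therefore $\gamma_1\le Q-1-z_1$, and for $j\ge2$,
$$\gamma_j\le-1-z_1+\big[Q-(z_2+\dots+z_j)-(j-1)\big]_+.\tag{4}$$
The bracket decreases with $j$, so it is positive on an initial segment of $z_2,z_3,\dots$. Applying Lemma 3.3 to that segment gives
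$$\sum_jz_j\gamma_j\le-Z_0(1+z_1)+Qz_1+Z_0=-(Z_0-Q)z_1\le0.$$
The distortion is thus at most $(Z_0+m)/Q=F$. ∎

A balanced utility function can be spread thinly over many alternatives. This gains the adversary only a vanishing amount.

**Proposition 3.5.** $\mathrm D_m(\mathcal U^{\rm bal})\le F(m)+O(m^{-1/4})$.

*Proof.* Let $m$ be large. We verify the hypothesis of Lemma 3.2 for $Z=Z_0+C\kappa$, where $C$ is a large constant. The resulting bound is $F+C\kappa/Q$, as required.

Fix $z$ and let $r=\lceil\kappa\rceil$. Put $\beta=0$ if $z_1\le1$, and $\beta=\min(Q,\bar z_r)/m$ otherwise. Then $\bar z_k\ge\beta k$ for all $k\in[m]$. For $k\ge r$ this is immediate, and for $k<r$ it follows from $Qr/m\le1$.

**Bounding $\gamma_j$.** Let $u$ be balanced and nonincreasing, and put $u_{m+1}=0$. If $\bar z_j\ge2Q$, then $\bar z_k-\beta k\ge Q$ for all $k\ge j$, so
$$\sum_lu_l(z_l-\beta)=\sum_k(u_k-u_{k+1})(\bar z_k-\beta k)\ge Qu_j.$$
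Hence $\gamma_j\le-1-\beta$. These indices have total $z$-weight at least $Z-2Q$.

For every $j$, the expression defining $\gamma_j$ is at most $u_j(Q-\bar z_j)-\max(1,ju_j)$. This is maximized at some $u_j\in\{0,1/j,1\}$, so
$$\gamma_j\le-1+\max\left\{0,\ \frac{Q-\bar z_j}j,\ Q-\bar z_j-j+1\right\}.$$
The indices with $Q-\bar z_j\ge j$ form an initial segment $[J]$. Put $S=\bar z_J\le Q$. For $j\le J$, the maximum is its third entry. For $j>J$, it is at most $1$, and it vanishes when $\bar z_j\ge Q$. Consequently,
$$\sum_jz_j\gamma_j\le-Z-\beta(Z-2Q)+G+(Q-S),\quad\text{where } G=\sum_{j\le J}z_j(Q-\bar z_j-j+1).$$

**Bounding $G$.** If $z_1>1$, Lemma 3.3 gives
$$G\le Z_0-\tfrac12(S-F)^2+\bar z_{\min(r,J)}\le Z_0-\tfrac12(S-F)^2+\beta m.$$
If $z_1\le1$, then $J\ge1$, and the terms of $G$ that involve $z_1$ add up to $z_1(Q-S)$. Applying Lemma 3.3 to $z_2,\dots,z_J$ gives
$$G\le(Q-S)+Z_0-\tfrac12(S-z_1-F)^2.$$
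In both cases there is an $S'\le S$ with
$$G+(Q-S)\le Z_0+\beta m+2(Q-S')-\tfrac12(S'-F)^2\le Z_0+\beta m+2\kappa+2.$$

Altogether,
$$\sum_jz_j\gamma_j\le-C\kappa+2\kappa+2+\beta(m-Z_0+2Q).$$
Here $\beta=O(\kappa^{-2})$ and $m-Z_0+2Q=O(\kappa^3)$, with constants independent of $C$. So the right side is negative for large $C$. ∎

### 3.2 Lower Bounds

**Proposition 3.6.** *We have $\mathrm D_m(\mathcal U^{\rm app})\ge F(m)-O(m^{-1/4})$. If $\kappa$ is an integer, then $\mathrm D_m(\mathcal U^{\rm app})\ge F(m)$.*

*Proof.* Take layers $A_1,\dots,A_k$, with sizes chosen below, and let $A_0$ contain the remaining $s_0=m-\sum_{j\ge1}s_j$ alternatives. Each agent ranks a uniform $b_0\in A_0$ first, followed by $b_1,\dots,b_k$. Let $x$ have distortion $D$, and put $\mu=x(A_0)/s_0$.

Fix $j\ge1$ and $a\in A_j$. Let the agents with $b_j=a$ approve $h_i(a)$, and let all others approve only $b_0$. The average utility for $a$ is $1/s_j$, so that for $x$ is at least $1/(Ds_j)$. Summing over $a\in A_j$ gives
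$$s_j\mu+W_j\ge1/D.\tag{5}$$

Write $S=s_1=\sum_jd_j$ and
$$M=\sum_{j\ge1}s_j(1+d_j)=\tfrac12S^2+\sum_j\left(\tfrac12d_j^2+jd_j\right).$$
For $0\le\theta\le d_1$, equations (2) and (5) give
$$1\ge s_0\mu+(d_1-\theta)W_1+\sum_{j\ge2}d_jW_j\ge\frac{S-\theta}D+\mu(m-M+\theta S).$$
Thus $D\ge S-\theta$ whenever $M\le m+\theta S$.

If $\kappa$ is an integer, take $d_j=\delta_j$ and $\theta=0$. Then $s_0=Z_0>0$, $M=m$, and $D\ge F$.

Otherwise, let $m$ be large. Round each $\delta_j$ up or down to an integer $d_j$ so that $S=\lceil F\rceil$, and omit empty layers. Then $s_0=m-O(\kappa^3)>0$. With $\rho=S-F\in[0,1)$,
$$M-m=Q\rho+\tfrac12\rho^2+\tfrac12\sum_j(d_j-\delta_j)^2\le S\rho+2\kappa.$$
Taking $\theta=\rho+2\kappa/S\le d_1$ gives $D\ge F-2\kappa/S$. ∎

One might expect $F(m)$ to be the exact answer for every $m\ge11$. An integrality obstruction rules this out.

**Proposition 3.7.** *If $m\ge11$ and $\kappa$ is not an integer, then $\mathrm D_m(\mathcal U^{\rm range})<F(m)$.*

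*Proof.* Consider the game in the proof of Lemma 3.2 with $Z=Z_0$, allowing real frequencies of the $m!$ rankings. Its value is nonpositive by the proof of Proposition 3.4, and it is continuous in the frequencies. If it is always negative, then by compactness it is always at most some $-\varepsilon<0$. Since utilities are at most $1$, the distortion is then at most $(Z_0+m)/(Q+\varepsilon)<F$.

Suppose instead that the value is $0$ for some frequencies. The maxima defining $R$ are attained at approval utilities. So the game is finite, and the adversary has an optimal strategy, which is a random pair of an alternative $a$ and approval utilities $(u_i)$. Let $z/Z_0$ be the distribution of $a$, and let $\lambda(b)=Z_0\,\mathbb E[u_i(b)]$, averaging over both the strategy and the agents.

The payoff of this strategy is affine in $x$ and nonnegative on $\Delta(A)$. It is nonpositive at the fully supported distribution $(z+1)/(Z_0+m)$. Hence $\lambda$ is constant, and every estimate in the proof of Proposition 3.4 is tight for every ranking of positive frequency.

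Put $k=\lfloor\kappa\rfloor$. Along each such ranking, tightness forces $z_1=0$ and $z_{j+1}=\delta_j$ for $j\le k$. The bracket in (4) is then positive at ranks $2,\dots,k+1$ and negative afterwards. So, almost surely, an agent approves exactly $h_i(a)$ if $a$ has one of these ranks, and only her top alternative otherwise. It follows that $\sum_b\lambda(b)=Z_0+\sum_jj\delta_j=m$, and so $\lambda\equiv1$.

An alternative $b$ with $z(b)=\delta_k$ is approved precisely when it has rank $k+1$ and equals $a$. The sum of $\lambda$ over these alternatives is therefore $\delta_k\in(0,1)$. This contradicts $\lambda\equiv1$. ∎

## 4 Proportional Fairness

Let $\varphi(r)=r-1-\ln r\ge0$. For a positive, nonincreasing, summable sequence $\tau=(\tau_1,\tau_2,\dots)$, define
$$c(\tau)=1+\ln\frac{\tau_1}{\sum_j\tau_j}-\sum_j\varphi\left(\frac{\tau_{j+1}}{\tau_j}\right),\qquad c^*=\sup_\tau c(\tau).$$

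**Theorem 4.1.** *As $m\to\infty$,*
$$\mathrm D^{\rm PF}_m=\ln m+\ln\ln m+c^*+o(1),\qquad \mathrm D^{\rm NW}_m=\ln m+c^*+e-2+o(1).$$
*Moreover, $\mathrm D^{\rm core}_m\le\ln m+c^*+e-2+o(1)$.*

To locate $c^*$, take the probability vector $p_j=6/((2j+1)(2j+3))$, with tails $P_j=\sum_{l>j}p_l=3/(2j+3)$. Evaluating the series gives $c(p)=-0.800\ldots$. For any $\tau$, with ratios $r_j=\tau_{j+1}/\tau_j$, Jensen's inequality gives
$$\ln\frac{\sum_j\tau_j}{\tau_1}\ge\sum_jP_j\ln r_j-\sum_jp_j\ln p_j.$$
Also $-P\ln r-\varphi(r)\le P+(1-P)\ln(1-P)$. Hence
$$c(\tau)\le1+\sum_j\big[p_j\ln p_j+P_j+(1-P_j)\ln(1-P_j)\big]\approx-0.786.$$
So $-0.81<c^*<-0.78$. The proofs below use only that $c^*$ is finite.

### 4.1 Upper Bounds

**Lemma 4.2.** *If $0=X_0<X_1\le\dots\le X_k$ and $0<\mu\le X_k$, then*
$$\sum_{j=1}^k\frac{X_j-X_{j-1}-\mu}{X_j}\le\ln\frac{X_k}\mu+c^*-1+O\left(\sqrt{\mu/X_k}\right).$$

*Proof.* Put $\tau_j=\mu/X_j$ for $j\in[k]$. The left side equals
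$$1+\ln\frac{\tau_1}{\tau_k}-\sum_{j<k}\varphi\left(\frac{\tau_{j+1}}{\tau_j}\right)-\sum_{j\le k}\tau_j.$$
Extend the sequence by $\tau_{k+l}=(\tau_k^{-1/2}+l)^{-2}$. Since $\varphi(r)=O((1-r)^2)$ on $[\frac14,1]$, this adds $O(\sqrt{\tau_k})$ to each of the two sums. With $T=\sum_{j\ge1}\tau_j$, the expression is therefore at most
$$c(\tau)+\ln T-T-\ln\tau_k+O(\sqrt{\tau_k}).$$
Finally, $\ln T-T\le-1$. ∎

*Proof of the upper bounds in Theorem 4.1.* Let $\varepsilon=1/\ln m$ and $\mu=\varepsilon/m$. For a convex function $g$ on $(0,\infty)$, we apply Theorem 2.1 with
$$X=\{x\in\Delta(A):x(a)\ge\mu\text{ for all }a\},\qquad R(x,a)=\mathbb E_i\,g(x(h_i(a))).$$
Given $p$, respond with $x(a)=(1-\varepsilon)p(a)+\mu$. If $X_j$ is the mass of the top $j$ alternatives of agent $i$, then
$$\sum_ap(a)\,g(x(h_i(a)))=\frac1{1-\varepsilon}\sum_{j=1}^m(X_j-X_{j-1}-\mu)\,g(X_j).\tag{6}$$

**Proportional fairness.** Take $g(w)=1/w$. By Lemma 4.2, (6) is at most
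$$\frac{\ln(m\ln m)+c^*-1+o(1)}{1-\varepsilon}=\ln m+\ln\ln m+c^*+o(1).$$
The bound follows from (1).

**Nash welfare and the core.** Fix $\eta>0$, and let $\alpha=\ln m+c^*+e-2+\eta$. Take $g(w)=\psi(\alpha w)$, where
$$\psi(t)=\begin{cases}1/t&\text{if }t\le1,\\(1-\ln t)_+&\text{if }t\ge1.\end{cases}$$
The function $\psi$ is convex and nonincreasing, and $\int_1^\infty\psi=e-2$.

Let $J\ge0$ be the last index with $X_J\le1/\alpha$. Then
$$\alpha\sum_{j>J}(X_j-X_{j-1})\,\psi(\alpha X_j)\le(1-\alpha X_J)+(e-2).$$
Apply Lemma 4.2 to $X_1,\dots,X_J,1/\alpha$, whose last summand is $1-\alpha X_J-\alpha\mu$. This bounds (6) by
$$\frac{\ln\frac1{\alpha\mu}+c^*+e-3+o(1)}{\alpha(1-\varepsilon)}=\frac{\alpha-1-\eta+o(1)}{\alpha-1+o(1)},$$
which is at most $1$ for large $m$. So there is a fully supported $x$ with $\mathbb E_i\,\psi(\alpha x(h_i(a)))\le1$ for all $a$.

Now fix consistent utilities and $y\in\Delta(A)$. Each $u_i$ is a nonnegative combination of indicators of prefixes. Hence some prefix $H_i$ has $y(H_i)/x(H_i)\ge u_i(y)/u_i(x)$. Put $\rho_i=y(H_i)\,\psi(\alpha x(H_i))$. By monotonicity, $\rho_i\le\sum_ay(a)\,\psi(\alpha x(h_i(a)))$, so $\mathbb E_i\rho_i\le1$.

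For $0<Y\le1$ and $t>0$, we have
$$1+\ln(Y/t)\le Y\psi(t).$$
For $t\le1$, this is $1+\ln v\le v$. For $t\ge1$, the left side is at most $\psi(t)-(1-Y)$, and $\psi(t)\le1$. It follows that
$$\mathbb E_i\ln\frac{u_i(y)}{\alpha u_i(x)}\le\mathbb E_i\rho_i-1\le0,$$
so the Nash welfare distortion of $x$ is at most $\alpha$.

Suppose that $S$ $\alpha$-blocks $x$ with $y$. Every $i\in S$ then has $\alpha x(H_i)\le\frac{|S|}ny(H_i)\le1$. Hence $\rho_i\ge n/|S|$ on $S$, strictly for one agent. This contradicts $\mathbb E_i\rho_i\le1$. ∎

### 4.2 Lower Bounds

Both constructions start with layers whose sizes follow a near-optimal sequence $\tau$.

**Lemma 4.3.** *For every $\eta>0$ there is a $C$ with the following property. For all integers $s\ge C$ and $M\ge Cs$, there are integers $s_1\ge\dots\ge s_k=s$ with sum at most $M$ such that*
$$\sum_{j<k}\frac{s_j-s_{j+1}}{s_j}\ge\ln\frac Ms+c^*-1-\eta.$$

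*Proof.* Choose $\tau$ with sum $1$ and $c(\tau)\ge c^*-\eta/3$. Since $c(\tau)$ is finite, $\tau_{j+1}/\tau_j\to1$. Let $k$ be the last index with $M\tau_k\ge s$. For large $C$, the index $k$ is large, so $\tau_k\le e^{\eta/3}\tau_{k+1}<e^{\eta/3}s/M$.

Put $s_j=\lfloor M\tau_j\rfloor=M\tau_j-e_j$. Enlarging each denominator to $M\tau_j$ gives
$$\sum_{j<k}\frac{s_j-s_{j+1}}{s_j}\ge\sum_{j<k}\left(1-\frac{\tau_{j+1}}{\tau_j}\right)+\sum_{j<k}\frac{e_{j+1}-e_j}{M\tau_j}.$$
The first sum on the right is at least $c(\tau)-1-\ln\tau_k$. The second is at least $-1/s\ge-\eta/3$ by summation by parts, because $e_j\in[0,1)$ and $1/(M\tau_j)$ is nondecreasing and at most $1/s$. Lowering $s_k$ to $s$ only increases the left side. ∎

*Proof of the lower bounds in Theorem 4.1.* Fix $\eta>0$. Every ranking begins with $b_1,\dots,b_k$, for layers given by Lemma 4.3 with parameters $s$ and $M$ chosen below. Write $W=W_k$.

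Suppose that $\mathrm D^{\rm NW}(x,\sigma)\le\alpha$. If all agents approve their top $j$ alternatives, the uniform distribution on $A_j$ gives everyone utility $1/s_j$. The geometric mean of the utilities for $x$ is at most $W_j$. Thus $\alpha W_j\ge1/s_j$. If $\xi$ is the mass of a set disjoint from the layers, then (2) gives
$$\alpha\ge\alpha(\xi+sW)+\ln\frac Ms+c^*-1-\eta.\tag{7}$$

**Proportional fairness.** Put $L=\ln m$, $m'=\lceil m/L\rceil$, $s=\lceil m/L^3\rceil$, and $M=m-m'$. After $b_k$, each agent ranks a further set $A'$ of $m'$ alternatives in uniformly random order. Let $\xi=x(A')$ and $\alpha=\mathrm D^{\rm PF}(x,\sigma)$. Then (7) applies by (1). We may assume $\alpha\le L+2\ln L$.

Averaging (1) over $a\in A'$ and applying Jensen's inequality gives
$$\alpha\ge\frac1{m'}\sum_{r=1}^{m'}\frac1{W+r\xi/m'}.$$
Since $W\le1/s$, this implies $\xi\ge1/\alpha-1/s\ge1/(2\alpha)$. Comparing the sum with an integral,
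$$\alpha\xi\ge\ln\frac{\xi}{W+1/m'}\ge L-O(\ln L).$$
Hence $\xi=1-o(1)$ and $\ln\alpha=\ln L+o(1)$.

Now apply $v-\ln v\ge1$ to $v=\alpha s(W+1/m')$:
$$\alpha(\xi+sW)\ge\ln\xi+1+\ln(\alpha s)-\frac{\alpha s}{m'}=1+\ln(Ls)-o(1).$$
With (7), this gives $\alpha\ge L+\ln L+c^*-\eta-o(1)$.

**Nash welfare.** Fix a large $\Lambda$, and put
$$T=\Lambda+e-1,\qquad s=\left\lceil\frac{e^\Lambda T}{T-1}\right\rceil+1.$$
Then $s\ge C$ and $\ln s\le\Lambda+\eta$. Define $\omega(t)=e^{t-\Lambda}$ on $[0,\Lambda]$ and $\omega(t)=1+t-\Lambda$ on $[\Lambda,T]$. Its derivative is $\omega'=\min(1,\omega)$. For a large constant integer $q$ and $r\in[q]$, let
$$\omega_r=\omega(rT/q),\qquad f_r=\lceil q\,\omega'(rT/q)\rceil/q.$$

Take $M=m-q^2$, and form $q$ groups of $q$ further alternatives, with total mass $\xi$. Each agent orders the groups uniformly at random. After $b_k$, for $r=1,\dots,q$ in turn, she ranks a uniformly random set of $qf_r$ members of her $r$-th group. Let $H_{i,r}$ be the prefix that ends with this set. Then
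$$\mathbb E_i\,x(H_{i,r})=W+\frac\xi q\sum_{l\le r}f_l.$$

Fix a group, and let each agent approve $H_{i,r}$, where $r$ is the position she gives that group. The uniform distribution on the group gives her utility $f_r$. Let $\alpha=\mathrm D^{\rm NW}(x,\sigma)$, which we may assume finite. Summing over the groups gives
$$\sum_r\mathbb E_i\ln\frac{\alpha x(H_{i,r})}{f_r}\ge0.$$
Using $\ln v\le\ln\omega_r+v/\omega_r-1$, we obtain
$$\alpha W\cdot\frac Tq\sum_r\frac1{\omega_r}+\alpha\xi\cdot\frac Tq\sum_r\frac{\sum_{l\le r}f_l}{q\,\omega_r}\ \ge\ \frac Tq\sum_r\left(1+\ln\frac{f_r}{\omega_r}\right).$$
The two coefficients and the right side do not depend on $x$ or $m$. As $q\to\infty$, they tend respectively to
$$\int_0^T\frac1\omega=e^\Lambda,\qquad\frac1T\int_0^T\frac{\omega-e^{-\Lambda}}\omega=\frac{T-1}T,\qquad\int_0^T\left(1+\ln\frac{\omega'}\omega\right)=T-1.$$
For large $q$, dividing by the coefficient of $\alpha\xi$ therefore gives $\alpha(\xi+sW)\ge T-\eta$. By (7),
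$$\alpha\ge\ln(m-q^2)+c^*+e-2-3\eta.$$
Since $\eta$ was arbitrary, both lower bounds follow. ∎

## 5 The Trade-off Between Distortion and Fairness

Fix $\theta\in(0,1)$. Use a distribution with optimal balanced distortion with probability $\theta$, and one with optimal proportional fairness otherwise. Since utilities are nonnegative, Theorems 3.1 and 4.1 show that this rule has
$$\text{distortion at most }(1+o(1))\frac{\sqrt{2m}}\theta\quad\text{and proportional fairness at most }(1+o(1))\frac{\ln m}{1-\theta}.$$
No rule does better, even for approval utilities and for either of the weaker fairness measures.

**Theorem 5.1.** *There are profiles $\sigma_m$ with $m$ alternatives such that, uniformly over $x\in\Delta(A)$,*
$$\frac{\sqrt{2m}}{\mathrm D(x,\sigma_m,\mathcal U^{\rm app})}+\frac{\ln m}{\min\{\mathrm D^{\rm NW}(x,\sigma_m),\mathrm D^{\rm core}(x,\sigma_m)\}}\le1+o(1).$$

Dropping the first term and using Theorem 4.1 gives the leading constant for the core.

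**Corollary 5.2.** $\mathrm D^{\rm core}_m=(1+o(1))\ln m$.

A blocking coalition must satisfy each of its members, however unevenly $x$ treats them. We therefore replace layers by richer sets of alternatives.

Fix an integer $B\ge2$. A *$t$-gadget* has one alternative $(g,I)$ for each $g\in[t]$ and each nonempty $I\subseteq[B]$. Every agent draws a uniform *cell* $(g,c)\in[t]\times[B]$. Her *list* consists of the alternatives $(g,I)$ with $c\in I$, in order of nondecreasing $|I|$. Each alternative is listed by at most a $1/t$ fraction of the agents.

**Lemma 5.3.** *Suppose that each agent $i$ ranks a set $E_i$ of alternatives outside a $t$-gadget $\Gamma$ first, followed immediately by her list in $\Gamma$. Let $\alpha>\min\{\mathrm D^{\rm NW}(x,\sigma),\mathrm D^{\rm core}(x,\sigma)\}$, and put $w=\alpha tB\,\mathbb E_i\,x(E_i)$. Then*
$$\alpha x(\Gamma)\ge(1-\varepsilon_B)\ln B-\varepsilon_Bw,$$
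*where $\varepsilon_B$ depends only on $B$ and tends to $0$ as $B\to\infty$.*

*Proof.* For $k\in[B]$, define
$$V_k(g,c)=\alpha tB\sum_{I\ni c,\ |I|\le k}x(g,I).$$
Its average over cells is $v_k=\alpha\sum_{g}\sum_{|I|\le k}|I|\,x(g,I)$. We claim that
$$v_k\ge k-k^2/B-(1+w)\sqrt k.\tag{8}$$
Let each agent approve $E_i$ and the members of her list with $|I|\le k$.

**Nash welfare.** The uniform distribution on the alternatives with $|I|=k$ gives everyone utility $k/(tB)$. The average utility for $x$ is $(v_k+w)/(\alpha tB)$. So $\mathrm D^{\rm NW}(x,\sigma)<\alpha$ implies $v_k+w\ge k$, which gives (8).

**Core.** Suppose $\mathrm D^{\rm core}(x,\sigma)<\alpha$. Put $f=V_k+\sqrt k$, and call a cell *light* if $f\le k$ there. For $g\in[t]$, let $S_g$ be the set of agents in light cells $(g,c)$ who have $\alpha tB\,x(E_i)<\sqrt k$. Let
$$\lambda_g=k+\frac1k\sum_{c:\,(g,c)\text{ light}}f(g,c).$$
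Over the light cells $(g,c)$, the numbers $f(g,c)/\lambda_g$ lie in $[0,1]$ and sum to at most $k$. The convex hull of the indicators of $k$-subsets of $[B]$ consists of all vectors in $[0,1]^B$ with sum $k$. So there is a random $k$-set $I$ that contains each such $c$ with probability at least $f(g,c)/\lambda_g$.

Let $y$ be the distribution of $(g,I)$. Every $i\in S_g$ has
$$\alpha u_i(x)<\frac{f(g,c)}{tB}\le\frac{\lambda_g}{tB}\,u_i(y).$$
As $S_g$ does not $\alpha$-block $x$, we have $|S_g|/n<\lambda_g/(tB)$.

An agent outside all the $S_g$ either lies in a cell with $f/k>1$ or has $\alpha tB\,x(E_i)\ge\sqrt k$. By Markov's inequality, the latter agents form at most a $w/\sqrt k$ fraction. Adding up the three kinds of agents gives
$$1\le\frac kB+\frac{v_k+\sqrt k}k+\frac w{\sqrt k},$$
which is (8).

**Summing over $k$.** Let $k_0=\lceil\ln B\rceil$. Since $\sum_{k\ge|I|}\frac1{k(k+1)}=\frac1{|I|}$, inequality (8) gives
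$$\alpha x(\Gamma)\ge\sum_{k=k_0}^B\frac{v_k}{k(k+1)}\ge\ln\frac{B+2}{k_0+1}-1-O\left(\frac{1+w}{\sqrt{k_0}}\right).\qquad∎$$

*Proof of Theorem 5.1.* Let $m$ be large, and put $L=\ln m$, $B=\lceil\ln L\rceil$, and $k=\lceil L\rceil$.

**The profile.** Take a set $A_0$ of $s_0=\lfloor(1-1/L)m\rfloor$ alternatives. Let $r$ be the largest integer with $r^2k(k+1)/2\le s_0$. Take layers of sizes $s_j=(k+1-j)r$ for $j\in[k]$. Then
$$s_1=(1-o(1))\sqrt{2m},\qquad r=\Theta(\sqrt m/L),\qquad\sum_{j\ge1}d_js_j\le s_0.$$
Take one $t$-gadget for every power $t$ of $B$ in
$$[1,\sqrt m/L^3]\ \cup\ [L\sqrt m,\ m/L^3].$$
There are $(1-o(1))L/\ln B$ gadgets. Since $2^B\le L$, the gadgets and the layers $A_1,\dots,A_k$ use $O(m/L^2)$ alternatives, so everything fits within $m$.

Each agent ranks, in this order:

1. a uniform $b_0\in A_0$;
2. her lists in the gadgets with $t\ge L\sqrt m$, by decreasing $t$;
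3. $b_1,\dots,b_k$;
4. her lists in the other gadgets, by decreasing $t$.

**Mass needed for distortion.** Let $D$ be the approval distortion of $x$. The expected mass ranked in step 2 is at most $1/(L\sqrt m)$. So the argument for (5) gives
$$s_j\mu+W_j+\frac1{L\sqrt m}\ge\frac1D,\qquad\text{where }\mu=\frac{x(A_0)}{s_0}.$$
Multiply by $d_j$, sum over $j$, and use (2):
$$x(A_0\cup\dots\cup A_k)\ge(1-o(1))\frac{\sqrt{2m}}D-o(1).\tag{9}$$

**Mass needed for fairness.** Let $\alpha$ be as in Lemma 5.3, and let $w_t$ be the value of $w$ for the $t$-gadget. Let $\pi(a)$ be the fraction of agents who rank $a$ in steps 1–4. Then
$$\sum_tw_t=\alpha\sum_ax(a)\,\pi(a)\sum_{t\text{ after }a}tB,$$
where the inner sum is over the gadgets that follow the gadget or layer containing $a$. There are three cases.

- If $a$ is in the $t'$-gadget, then $\pi(a)\le1/t'$ and the inner sum is at most $2t'$.
- If $a\in A_0$, then $\pi(a)=1/s_0$ and the inner sum is at most $2Bm/L^3\le s_0$.
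- If $a\in A_j$ with $j\ge1$, then $\pi(a)\le1/r$ and the inner sum is at most $2B\sqrt m/L^3\le r$.

Thus $\sum_tw_t\le2\alpha$. Summing Lemma 5.3 over the gadgets shows that their total mass is at least $(1-o(1))L/\alpha-o(1)$. This mass and the mass in (9) add up to at most $1$. All error terms depend only on $m$, so the theorem follows by taking the infimum over $\alpha$. ∎

## 6 Discussion

We have determined the optimal distortion, proportional fairness, and Nash welfare distortion up to additive $o(1)$. The last two differ by $\ln\ln m-(e-2)+o(1)$, so proportional fairness is strictly harder to guarantee. Our bounds for distortion and proportional fairness apply to the instance-optimal rules. These can be computed in polynomial time, the latter up to any inverse-polynomial error [1, 6].

Several things are not settled here. When $\kappa$ is not an integer, we know the unit-range distortion only to within $O(m^{-1/4})$. Our distortion lower bounds use approval utilities, so for the unit-sum subclass we obtain only the upper bound. We know no closed form for $c^*$. Finally, for the core we have only the leading term: is $\mathrm D^{\rm core}_m=\ln m-O(1)$?

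## References

[1] C. Boutilier, I. Caragiannis, S. Haber, T. Lu, A. D. Procaccia, and O. Sheffet. Optimal social choice functions: A utilitarian view. *Artificial Intelligence*, 2015.

[2] Z. Cai, F. Frank, J. Hastings, P. Ramakrishnan, K. Wang, and Q. Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.

[3] M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta, and K. Wang. Six candidates are often enough to win a voter majority. *STOC*, 2025.

[4] Y. Cheng, Z. Jiang, K. Munagala, and K. Wang. Group fairness in committee selection. *ACM Transactions on Economics and Computation*, 2020.

[5] S. Ebadian, A. Filos-Ratsikas, M. Latifian, and N. Shah. Computational aspects of distortion. arXiv:2611.05257, 2026.

[6] S. Ebadian, A. Kahng, D. Peters, and N. Shah. Optimized distortion and proportional fairness in voting. *ACM Transactions on Economics and Computation*, 2024. arXiv:2205.15760v3.

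[7] A. Filos-Ratsikas and P. B. Miltersen. Truthful approximations to range voting. *WINE*, 2014.

[8] V. Gkatzelis, M. Latifian, and N. Shah. Best of both distortion worlds. *EC*, 2023.

[9] Z. Jiang, K. Munagala, and K. Wang. Approximately stable committee selection. *STOC*, 2020.

[10] A. D. Procaccia and J. S. Rosenschein. The distortion of cardinal preferences in voting. *Cooperative Information Agents*, 2006.

[11] N. Shah. Draw, then draw: The metric distortion of random-size stable lotteries. arXiv:2608.29308, 2026.
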